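# Estimation in semi-parametric additive regression with any number of integrated regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Y_t=X_t^\tau\theta_0+\sum_{j=1}^d g_j(V_{jt})+\epsilon_t$, $t=1,\dots,n$, whose regressors are integrated or nearly integrated and have a non-singular long-run covariance matrix. Random walks in three or more dimensions are transient, so an unrestricted function of such regressors cannot in general be estimated consistently. We show that additivity removes this obstacle. For every $d$, a two-step estimator of $g_j$ is first-order equivalent to the kernel estimator that knows $\theta_0$ and all the other components. The errors may be serially dependent and endogenous, and the other components need only be uniformly continuous. With exogenous errors and smooth components, the least-squares estimator of $\theta_0$ is $n$-consistent and mixed normal, and it is efficient when the errors are i.i.d. Gaussian. Both results rest on a new inequality: along a single path, non-constant functions of different coordinates cannot nearly cancel, even if they are chosen after the path is seen.

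## 1. Introduction

Nonparametric regression on one non-stationary regressor is now well understood. Karlsen and Tjøstheim [11] and Karlsen *et al.* [10] treated null recurrent Markov chains. Wang and Phillips [23–25] treated integrated regressors and allowed for endogeneity, and Duffy [7] obtained uniform rates. A random walk spends about $\sqrt n\,h$ of its first $n$ steps within $h$ of a given point. A kernel estimator therefore has stochastic error of order $(\sqrt n\,h)^{-1/2}$, which gives the rate $n^{-1/5}$ for twice differentiable functions.

Long-run economic relationships usually involve several trending variables. Consider
$$Y_t=m(V_{1t},\dots,V_{dt})+\epsilon_t, \tag{1.1}$$
where the regressors form a non-degenerate random walk. For $d=2$ a bounded set receives $O_P(\log n)$ observations. For $d\ge3$ it receives finitely many, and $m$ cannot be estimated consistently at any point. The curse of dimensionality is thus much more severe than for stationary data.

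Chen, Gao and Li [3] responded with the partially linear model $Y_t=X_t^\tau\theta_0+g(V_t)+\epsilon_t$. Their theory has a scalar $V_t$ and requires $X_t=H(V_t)+U_t$ with $U_t$ stationary, so there is only one source of non-stationarity. They point out that a random walk $X_t$ is excluded, and they leave efficiency open (Remarks 2.1(i) and 3.2(iii) of [3]). This paper considers
$$Y_t=X_t^\tau\theta_0+g_1(V_{1t})+\dots+g_d(V_{dt})+\epsilon_t,\qquad t=1,\dots,n, \tag{1.2}$$
where $\theta_0\in\mathbf R^q$ and each of the $d+q$ regressors carries its own stochastic trend. The integers $d\ge1$ and $q\ge0$ are fixed but arbitrary.

For stationary data, each additive component can be estimated as well as if the others were known; see Stone [20], Mammen *et al.* [12], Horowitz and Mammen [9] and Wang and Yang [22]. Less is known for integrated data. Chang *et al.* [2] treat parametric additive models. Dong *et al.* [5] reduce an integrated vector to a single index. Dong and Linton [6] combine a time trend, a stationary regressor and one integrated regressor.

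The closest work is that of Schienle [19], surveyed in [13]. She extends smooth backfitting to regressors whose pairs are Harris recurrent, with rates governed by the recurrence of those pairs. For two random walks that are not cointegrated, this recurrence is only logarithmic. To our knowledge, the one-regressor rate has not been obtained for two or more such regressors.

We prove that both the one-regressor rate and the one-regressor limit law are attained for every $d$. The main difficulty is to exclude concurvity [1], that is, near cancellation of $f_1(V_{1t})+\dots+f_d(V_{dt})$ over the sample. The stationary theory does this by means of joint or pairwise design densities. Here the limiting design is the occupation measure of a Brownian path. It is random, its two-dimensional marginals are singular, and its one-dimensional densities vanish at the ends of their supports. Theorem 3.1 shows that the lower bound of the stationary theory nevertheless holds, without trimming and without logarithmic loss. Theorems 3.2 and 3.3 use it to obtain the results for $g_j$ and $\theta_0$.

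Section 2 describes the estimators and the assumptions. Section 3 states the results, and Section 4 derives them from one key lemma. Appendix A collects moment bounds, Appendix B proves the key lemma, and Appendix C verifies the assumptions for linear processes.

## 2. Estimation method and assumptions

### 2.1. Notation

Put $D=d+q$, $Z_t=(V_{1t},\dots,V_{dt},X_t^\tau)^\tau$ and $z_t=Z_t/\sqrt n$. We write $|\cdot|$ for the Euclidean norm and for the length of an interval, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. On $\mathbf R^n$ we use $\langle u,u'\rangle_n=n^{-1}\sum_tu_tu_t'$ and the associated norm $\|\cdot\|_n$. For a function $f$ on the line, $\|f\|$ is its norm in $L^2(\mathbf R)$, and $f(z_j)$ is the vector $(f(z_{jt}))_{t\le n}$. Constants $c,C>0$ do not depend on $n$.

The *cells of level* $k$ are the intervals $[a2^{-k},(a+1)2^{-k})$, $a\in\mathbf Z$. A *dyadic box* is a product $Q=Q_1\times\dots\times Q_D$ of intervals, each a finite union of cells. Fix an integer $r\ge0$. Let $\mathcal S_k$ consist of the functions that are polynomials of degree at most $r$ on each cell of level $k$. Let $T_k$ be the projection onto $\mathcal S_k$, taken cell by cell with respect to Lebesgue measure.

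### 2.2. Estimation method

Choose an integer $k_n$ and put $b=2^{-k_n}\sqrt n$. The intervals $[ab,(a+1)b)$ are called *bins*. The space $\mathcal G_n=\{f(\cdot/\sqrt n):f\in\mathcal S_{k_n}\}$ consists of the piecewise polynomials on the bins. In the first step, let $(\widehat\theta_n,\widehat g_1,\dots,\widehat g_d)$ be any measurable minimizer of
$$\sum_{t=1}^n\Big(Y_t-X_t^\tau\theta-\sum_{j=1}^df_j(V_{jt})\Big)^2,\qquad\theta\in\mathbf R^q,\ f_j\in\mathcal G_n. \tag{2.1}$$
In the second step, form the partial residuals
$$\widehat Y_{jt}=Y_t-X_t^\tau\widehat\theta_n-\sum_{l\ne j}\Big\{\widehat g_l(V_{lt})-\frac1n\sum_{s=1}^n\widehat g_l(V_{ls})\Big\}$$
and smooth them with a kernel $K$ and a bandwidth $h$:
$$\widetilde g_j(v)=\frac{\sum_tK_t\widehat Y_{jt}}{\sum_tK_t},\qquad K_t=K\Big(\frac{V_{jt}-v}h\Big). \tag{2.2}$$
The use of a series pilot followed by a kernel step is taken from [9, 22].

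The *oracle estimator* $g_j^*(v)$ is defined in the same way, with the true $\theta_0$ and $g_l$, $l\ne j$, in place of their estimates. It smooths
$$Y_{jt}^*=c_{nj}+g_j(V_{jt})+\epsilon_t,\qquad c_{nj}=\frac1n\sum_{l\ne j}\sum_{s=1}^ng_l(V_{ls}).$$
The term $c_{nj}$ appears because the components are identified only up to constants. It cancels from every contrast $g_j(v)-g_j(v')$.

### 2.3. Assumptions

The variables $Z_t$ and $\epsilon_t$ are adapted to a filtration $\{\mathcal F_t\}$ and may depend on $n$. The $g_l$ are locally bounded Borel functions. Let $g_l^b$ be the bin-by-bin Lebesgue projection of $g_l$ onto $\mathcal G_n$, and put
$$\omega_n(M)=\max_l\sup_{|v|\le M\sqrt n}|g_l(v)-g_l^b(v)|.$$

**A1.** The process $z_{\lceil ns\rceil}$, $0\le s\le1$, converges weakly in the uniform metric to a process $B$. The law of $B$ is absolutely continuous with respect to that of a Brownian motion started at $0$ with positive definite covariance matrix.

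**A2.** There is a summable sequence $\rho_m\ge0$ with the following property. For $0\le t<t+m\le n$, the conditional law of $Z_{t+m}$ given $\mathcal F_t$ is the sum of two non-negative measures. One has mass at most $\rho_m$. The other has a density $\pi$ whose weak derivatives satisfy
$$\int|\partial_j\pi|\le Cm^{-1/2},\qquad\int|\partial_j\partial_l\pi|\le Cm^{-1},\qquad j,l\le D.$$

**A3.** For every $p\ge2$ we have $\|\epsilon_t\|_p\le C_p$ and
$$\big\|E[\varphi(Z_{j,t+m})\epsilon_{t+m}\mid\mathcal F_t]\big\|_p\le C_p(m^{-1}+\rho_m)$$
for all $j\le D$, $m\ge1$ and all Borel $\varphi$ with $|\varphi|\le1$ that vanish outside an interval of length one.

**A4.** For some $\delta_0>0$, $n^{-1/2+\delta_0}\le b\le1$.

**A5.** The kernel $K$ is bounded, Borel and compactly supported. Moreover $\sqrt n\,h\to\infty$, $h\le b^3n^{-\delta_0}$, and $\omega_n(M)\to0$ for every $M$.

**Remark 2.1.** Conditions A1–A3 hold in the standard model
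$$Z_t=(\mathrm{Id}+\Xi/n)Z_{t-1}+\sum_{i\ge0}\Psi_i\eta_{t-i},\quad Z_0=0,\qquad\epsilon_t=\sum_{i\ge0}a_i^\tau\psi(\eta_{t-i}), \tag{2.3}$$
where $\Xi$ is any fixed matrix, under the following conditions.

- The $\eta_t$ are i.i.d. vectors with mean zero and identity covariance, and their density is bounded away from zero on some ball.
- $\sum_ii|\Psi_i|<\infty$, and $\sum_i\Psi_i$ has rank $D$.
- $\psi(\eta_0)$ is centred with all moments finite, and $\sum_ii^{1/2}|a_i|<\infty$.

This is proved in Appendix C. The regressors may thus be correlated with each other and with the errors. Condition A3 also holds for heteroscedastic errors with bounded moments and $E[\epsilon_t\mid\mathcal F_{t-1},Z_t]=0$. Condition A2 plays the role of the conditional density bounds in [3, 23].

**Remark 2.2.** Take $r=0$ and $b\asymp1/\log n$. Then A4 and the rate conditions in A5 hold for all uniformly continuous $g_l$ and all $h\asymp n^{-a}$ with $0<a<1/2$. The $g_l$ need not be bounded or integrable.

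## 3. The main results and their extensions

### 3.1. Asymptotic theory

Let $\kappa_n$ be the largest number in $[0,1]$ such that
$$\Big\|X^\tau\theta+\sum_{j=1}^df_j(V_j)\Big\|_n^2\ge\kappa_n\Big(n|\theta|^2+\sum_{j=1}^d\|f_j(V_j)\|_n^2\Big) \tag{3.1}$$
for all $\theta\in\mathbf R^q$ and all $f_j\in\mathcal G_n$ with $\sum_tf_j(V_{jt})=0$ for $j\ge2$. Here $X^\tau\theta=(X_t^\tau\theta)_{t\le n}$.

**Theorem 3.1.** *Under* A1, A2 *and* A4, $1/\kappa_n=O_P(1)$.

**Remark 3.1.** (i) The sample correlation of $f_j(V_j)$ and $f_l(V_l)$, $j\ne l$, is therefore at most $1-\kappa_n$, simultaneously for all $f_j,f_l\in\mathcal G_n$. Spurious correlation between random walks does not vanish, but nonlinear transformations cannot push it to one. Zhu and Xie [26] obtain a limit in $(0,1)$ for distance correlation, which is a single statistic and gives no such uniform bound.

(ii) The exponent $1/2$ in A4 is sharp. Take a Gaussian random walk, $d\ge2$ and $b=o(n^{-1/2})$. The expected number of pairs of observations sharing a bin in some coordinate is $O(bn^{3/2})=o(n)$. With probability tending to one, there are then two observations that are alone in their bins in both of the first two coordinates. The difference of their indicators is a function of $V_1$ and also of $V_2$, so $\kappa_n=0$.

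The next theorem is the oracle property.

**Theorem 3.2.** *Let* A1–A5 *hold, and fix $j\le d$ and $v\in\mathbf R$.*

(i) *We have*
$$\sum_{t=1}^nK_t(\widehat Y_{jt}-Y_{jt}^*)=o_P\big((\sqrt n\,h)^{1/2}\big). \tag{3.2}$$
*If $\int K=1$, then $\sum_tK_t$ is of exact order $\sqrt n\,h$ in probability, and*
$$(\sqrt n\,h)^{1/2}\{\widetilde g_j(v)-g_j^*(v)\}\stackrel P\longrightarrow0. \tag{3.3}$$

(ii) *Suppose also that the errors are i.i.d. with mean zero and variance $\sigma^2$, and independent of the regressors. Let $K$ be a symmetric probability density, let $g_j$ be twice continuously differentiable near $v$, and let $h=O(n^{-1/10})$. Then*
$$\Big(\sum_{t=1}^nK_t\Big)^{1/2}\Big\{\widetilde g_j(v)-c_{nj}-g_j(v)-\frac{h^2}2g_j''(v)\int u^2K(u)\,du\Big\}\stackrel d\longrightarrow N\Big(0,\sigma^2\int K^2\Big). \tag{3.4}$$

**Remark 3.2.** (i) The limit (3.4) is the one obtained for a single regressor in Theorem 3.2 of [3]. Part (i) does not require exogeneity. It therefore also transfers to $\widetilde g_j$ the limit theorems of [24, 25] for an endogenous integrated regressor, whenever their conditions hold for the pair $(V_{jt},\epsilon_t)$.

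(ii) With $h\asymp n^{-1/10}$, contrasts of $g_j$ are estimated at the rate $n^{-1/5}$ for every $d$. This rate is optimal even if everything else is known. Indeed, with Gaussian errors, adding to $g_j$ a smooth bump of width $h$ and height $h^2$ changes the law of the data by a Kullback–Leibler divergence of order at most $h^4\sqrt n\,h=O(1)$; see Lemma A.1(iii).

We turn to $\theta_0$. Given the path of $B$, let $\mathcal H_j\subset L^2[0,1]$ be the space of square integrable functions of the form $s\mapsto f(B_j(s))$. Let $\mathcal H$ be the closure of $\mathcal H_1+\dots+\mathcal H_d$. Put $W=(B_{d+1},\dots,B_D)^\tau$, let $\widetilde W$ be its residual after projection onto $\mathcal H$, and define
$$J=\int_0^1\widetilde W(s)\widetilde W(s)^\tau\,ds.$$
Similarly, let $\widetilde X_t$ be the residual of $X_t$ after least-squares regression on $\sum_jf_j(V_{jt})$, $f_j\in\mathcal G_n$. Put $J_n=n^{-2}\sum_t\widetilde X_t\widetilde X_t^\tau$.

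**Theorem 3.3.** *Let $q\ge1$, let* A1, A2 *and* A4 *hold, and let $\sqrt n\,\omega_n(M)\to0$ for every $M$. Suppose that $\{\epsilon_t\}$ is independent of the regressors, stationary and centred, with absolutely summable autocovariances. Suppose also that the finite-dimensional distributions of $n^{-1/2}\sum_{t\le ns}\epsilon_t$ converge to those of a Brownian motion with variance $\sigma^2$.*

(i) *The matrix $J$ is almost surely positive definite, and*
$$\big(J_n,\ n(\widehat\theta_n-\theta_0)\big)\stackrel d\longrightarrow\big(J,\ \sigma J^{-1/2}\mathcal N\big), \tag{3.5}$$
*where $\mathcal N$ is a standard normal vector independent of $B$.*

(ii) *Let the errors be i.i.d. $N(0,\sigma^2)$, and fix an integer $s_0\ge1$. Let $\Theta_n(M)$ consist of the parameters $\theta$ and $g_j+n^{-1/2}u_j(\cdot/\sqrt n)$, $j\le d$, such that $n|\theta-\theta_0|\le M$ and the derivatives of $u_j$ of orders $0,\dots,s_0$ are bounded by $M$. Let $\ell\ge0$ be bounded and continuous, with convex symmetric sublevel sets. Then every sequence of estimators $\check\theta_n$ satisfies*
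$$\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{\Theta_n(M)}E\,\ell\big(n(\check\theta_n-\theta)\big)\ge E\,\ell(\sigma J^{-1/2}\mathcal N), \tag{3.6}$$
*and $\widehat\theta_n$ attains the bound.*

**Remark 3.3.** The condition on $\omega_n$ holds if the $g_j$ are Hölder smooth of some order $s>1$, $r\ge s-1$, and $b\asymp n^{-a}$ with $1/(2s)<a<1/2$. This bin width may differ from the one used in Theorem 3.2. Theorem 3.3 covers the random walk $X_t$ excluded in [3], and it answers the efficiency question raised there for model (1.2).

### 3.2. Some extensions

Theorem 3.1 implies a statement about Brownian motion itself. Let $B$ be a non-degenerate Brownian motion in $\mathbf R^d$. Almost surely there is $\kappa>0$ such that
$$\int_0^1\Big(\sum_jf_j(B_j(s))\Big)^2ds\ge\kappa\sum_j\min_{a\in\mathbf R}\int_0^1\{f_j(B_j(s))-a\}^2ds$$
for all Borel $f_j$ with $f_j(B_j)\in L^2[0,1]$. To see this, take $z_t=B(t/n)$ and $\kappa=\limsup\kappa_n$, which is positive almost surely by Theorem 3.1. Inequality (3.1) passes to the limit for dyadic step functions, and these are dense.

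Since (3.2) holds for every bounded, compactly supported $K$, it also applies to $u^iK(u)$ and so covers local polynomial second steps.

Condition A1 excludes long memory and cointegration among the regressors. These cases, and the limit law of $\widehat\theta_n$ under endogeneity, are not treated here.

## 4. Proofs of the theorems

The key lemma below is proved in Appendix B. The box $Q$ in it is used only in the analysis.

**Lemma 4.1.** *Let* A1, A2 *and* A4 *hold. For each $\alpha>0$ there is $C$ such that, for all large $n$, the following holds with probability at least $1-\alpha$. We have $\max_t|z_t|\le C$, and there is a dyadic box $Q\supset[-1/C,1/C]^D$, whose sides are unions of cells of level $k_n$, with these properties.*

(a) *For each $t$, $z_{jt}\notin Q_j$ for at most one $j$.*

(b) *If $j\ne l$, $|z_{jt}|\le1/C$ and $|z_{ls}-z_{lt}|\le1/C$, then $z_s\in Q$.*

(c) *For $j\le D$ and $f\in\mathcal S_{k_n}$, $\ C^{-1}\|f1_{Q_j}\|^2\le\|f(z_j)\|_n^2\le C\|f\|^2$.*

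(d) *If $f_1,\dots,f_D\in\mathcal S_{k_n}$ and $\int_{Q_j}f_j=0$ for $j\ge2$, then*
$$\sum_{j=1}^D\|f_j1_{Q_j}\|^2\le C\Big\|1_Q(z)\sum_{j=1}^Df_j(z_j)\Big\|_n^2.$$

**Proof of Theorem 3.1.** Work on the event of Lemma 4.1. Let $F=\sum_{j\le D}f_j(z_j)$ with $f_j\in\mathcal S_{k_n}$. Move constants between the components so that $\int_{Q_j}f_j=0$ for $j\ge2$. Write $f_j=f_j^{\rm in}+f_j^{\rm out}$, where $f_j^{\rm in}=f_j1_{Q_j}$. By (c) and (d),
$$\sum_j\big(\|f_j^{\rm in}\|^2+\|f_j^{\rm in}(z_j)\|_n^2\big)\le C\|F\|_n^2.$$
By (a), the vectors $f_j^{\rm out}(z_j)$ have disjoint supports. Hence
$$\sum_j\|f_j^{\rm out}(z_j)\|_n^2=\Big\|F-\sum_jf_j^{\rm in}(z_j)\Big\|_n^2\le C\|F\|_n^2.$$
Whatever the original normalization, it follows that
$$\sum_{j=1}^D\Big\{\min_a\|(f_j-a)1_{Q_j}\|^2+\min_a\|f_j(z_j)-a\|_n^2\Big\}\le C\|F\|_n^2. \tag{4.1}$$

For $j=d+i$, take $f_j$ to be the image under $T_{k_n}$ of $x\mapsto\sqrt n\,\theta_ix$. It differs from this linear function by at most $b|\theta_i|$. Since $Q_j\supset[-1/C,1/C]$, the first minimum in (4.1) is at least $cn\theta_i^2$ for large $n$.

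Therefore $n|\theta|^2+\sum_{j=2}^d\|f_j(V_j)\|_n^2$, for centred $f_2,\dots,f_d\in\mathcal G_n$, is at most $C$ times the left side of (3.1) plus $Cb^2|\theta|^2$. The last term is absorbed by $n|\theta|^2$. The triangle inequality and $\|X^\tau\theta\|_n^2\le Cn|\theta|^2$ then bound $\|f_1(V_1)\|_n^2$. ∎

**Proof of Theorem 3.2.** By relabelling, take $j=1$. Write $U_n\prec u_n$ if $U_n=O_P(n^\delta u_n)$ for every $\delta>0$.

It suffices to argue on the event of Lemma 4.1. We keep only the $O(\sqrt n/b)$ bins that meet $[-C\sqrt n,C\sqrt n]$. Let $R_l=g_l-g_l^b$ on these bins and $R_l=0$ elsewhere. Then $\bar\omega_n=\max_l\sup|R_l|\to0$, and on each bin $R_l$ is orthogonal to the polynomials of degree at most $r$. Put
$$e_t=\epsilon_t+\sum_{l\le d}R_l(V_{lt}),\qquad\beta=\widehat\theta_n-\theta_0,\qquad f_l=\widehat g_l-g_l^b.$$
We identify $f_l$ with the vector $f_l(V_l)$ and move constants so that $f_2,\dots,f_d$ have sample mean zero. This does not change $\widehat Y_{1t}$. The vector $\Delta=X^\tau\beta+\sum_lf_l$ is the orthogonal projection of $e$ onto the regression space of (2.1).

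Let $N_l(I)$ be the number of $t$ with $Z_{lt}\in I$, and $N_{li}(I,I')$ the number with $Z_{lt}\in I$ and $Z_{it}\in I'$. Lemma A.1(iii) and a union bound over the bins give
$$\max_IN_l(I)\prec b\sqrt n,\qquad\max_{I,I'}N_{li}(I,I')\prec1\quad(i\ne l). \tag{4.2}$$

*Step 1: the noise in one bin.* Let $\varphi$ be bounded and supported in a bin $I$. Lemma A.2 applies, with constants depending only on $\sup|\varphi|$, to each of the following sequences.

- $\xi_t=\varphi(Z_{lt})\epsilon_t$, by A3.
- $\xi_t=\varphi(Z_{lt})$ when $\int\varphi=0$, by Lemma A.1(i) and (ii).
- $\xi_t=\varphi(Z_{lt})R_i(V_{it})$ for $i\ne l$. Here Lemma A.1(ii), applied to $R_i$ on each bin and summed, bounds the conditional mean at lag $m$ by $Cb\int_{x_l\in I}|\partial_i\pi|+C\rho_m\le C(m^{-1}+\rho_m)$.

For $l\le d$, let $P_{lI}$ be the projection in $\mathbf R^n$ onto the vectors $\varphi(V_l)$ with $\varphi\in\mathcal G_n$ supported in $I$. Take a basis $\varphi_0,\dots,\varphi_r$ of these functions that is orthonormal for the uniform law on $I$. The functions $\varphi_uR_l$ and $\varphi_u\varphi_{u'}-1_{\{u=u'\}}1_I$ have integral zero.

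Fix $\delta>0$. With probability tending to one, $\max_t|e_t|\le n^\delta$ and, for all $l,I,u,u'$,
$$\Big|\sum_t\varphi_u(V_{lt})e_t\Big|+\Big|\sum_t\varphi_u(V_{lt})\varphi_{u'}(V_{lt})-1_{\{u=u'\}}N_l(I)\Big|\le Cn^\delta N_l(I)^{1/2}.$$
If $N_l(I)\ge n^{3\delta}$, the Gram matrix is at least $\frac12N_l(I)\,\mathrm{Id}$, so $|P_{lI}e|^2\le Cn^{2\delta}$. Otherwise $|P_{lI}e|^2\le N_l(I)\max_te_t^2\le n^{5\delta}$. Thus
$$\max_{l,I}|P_{lI}e|\prec1. \tag{4.3}$$

By the Cauchy–Schwarz inequality, $\sum_IN_l(I)^{1/2}\le Cn^{3/4}b^{-1/2}$. Apply Lemma A.2 with $\varphi(x)=x1_I(x)/\sqrt n$ for $l>d$, and with $\varphi=R_l1_I$ for $l\le d$. Summing over $I$ gives
$$\Big|\sum_tX_te_t\Big|\prec n^{5/4}b^{-1/2},\qquad\bar R_l:=\frac1n\sum_tR_l(V_{lt})\prec n^{-1/4}b^{-1/2}. \tag{4.4}$$

*Step 2: the global error.* Let $S=n|\beta|+\sum_l|f_l|$. Theorem 3.1 gives $S^2=O_P(1)|\Delta|^2$. By (4.3) and (4.4),
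$$|\Delta|^2=\Delta^\tau e\le|\beta|\Big|\sum_tX_te_t\Big|+\sum_l|f_l|\Big(\sum_I|P_{lI}e|^2\Big)^{1/2}\prec S\,n^{1/4}b^{-1/2}.$$
Hence
$$n|\beta|+\sum_l|f_l|\prec n^{1/4}b^{-1/2}. \tag{4.5}$$

*Step 3: the error in one bin.* By Lemma 4.1(c) and the equivalence of norms on polynomials, every bin $I'\subset\sqrt n\,Q_i$ satisfies
$$\sup_{I'}f_i^2\le C(b\sqrt n)^{-1}|f_i1_{I'}|^2. \tag{4.6}$$
Let $2\le l\le d$. Call a bin $I$ *active* if it contains $V_{lt}$ for some $t$ with $K_t\ne0$. By Lemma 4.1(b), for large $n$, every $s$ with $V_{ls}$ in an active bin has $z_s\in Q$. The normal equations give
$$f_l1_I=P_{lI}\Big(e-X^\tau\beta-\sum_{i\ne l}f_i\Big).$$
By (4.2), (4.3), (4.5) and (4.6), uniformly over active bins,
$$|f_l1_I|^2\le C\Big\{|P_{lI}e|^2+N_l(I)\,n|\beta|^2+\sum_{i\ne l}\ \sum_{I'\subset\sqrt nQ_i}N_{li}(I,I')\sup_{I'}f_i^2\Big\}\prec b^{-2}.$$
Active bins lie in $\sqrt n\,Q_l$, so a second use of (4.6) yields
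$$\max_{t:K_t\ne0}|f_l(V_{lt})|\prec n^{-1/4}b^{-3/2}. \tag{4.7}$$

*Step 4: the kernel step.* We have
$$\widehat Y_{1t}-Y_{1t}^*=-X_t^\tau\beta-\sum_{l\ge2}\{f_l(V_{lt})+\bar R_l\}+\sum_{l\ge2}R_l(V_{lt}).$$
Lemma A.1(iii) gives $\sum_tE|K_t|\le C\sqrt n\,h$. By (4.4), (4.5) and (4.7), the contribution of the first two terms to (3.2) is $\prec(\sqrt n\,h)^{1/2}(h/b^3)^{1/2}$. This is negligible by A5.

For the last term we use a bound obtained by expanding the square. If $\xi_t$ is adapted, $|\xi_t|\le a$ and $\sum_{s>t}|E[\xi_s\mid\mathcal F_t]|\le a$, then
$$E\Big(\sum_t\xi_t\Big)^2\le3a\sum_tE|\xi_t|. \tag{4.8}$$
For $\xi_t=K_tR_l(V_{lt})$, the conditional mean at lag $m$ is at most $C\bar\omega_n(h/m+\rho_m)$, as in Step 1. Since $h\log n\to0$, the right side of (4.8) is $O(\bar\omega_n^2\sqrt n\,h)$. This proves (3.2).

Next let $I_0=[v-2,v+2]$ and $\chi(x)=K((x-v)/h)-\frac h4(\int K)1_{I_0}(x)$. Then $\int\chi=0$ and $\int|\chi|\le Ch$. Lemma A.1 and (4.8), with $\xi_t=\chi(V_{1t})$, give
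$$\sum_tK_t=\frac h4N_1(I_0)\int K+O_P\big((\sqrt n\,h)^{1/2}\big). \tag{4.9}$$
By Lemmas 4.1(c) and A.1(iii), $N_1(I_0)$ is of exact order $\sqrt n$ in probability. This proves the rest of (i).

For (ii), apply (4.9) also to $K^2$, $uK(u)$ and $u^2K(u)$. A Taylor expansion of $g_1$ then gives the bias in (3.4), with remainder $o_P((\sqrt n\,h)^{-1/2})$. The weights $K_t$ are bounded and $\sum_tK_t^2\to\infty$ in probability. Conditionally on the regressors, the Lindeberg theorem therefore gives $\sum_tK_t\epsilon_t/(\sum_tK_t^2)^{1/2}\to N(0,\sigma^2)$. Since $\sum_tK_t^2/\sum_tK_t\to\int K^2$, (3.4) holds for $g_1^*$. By (3.3) it holds for $\widetilde g_1$. ∎

**Proof of Theorem 3.3.** Identify $u\in\mathbf R^n$ with the function $s\mapsto u_{\lceil ns\rceil}$ in $L^2[0,1]$. By Skorokhod's representation, assume that $z\to B$ uniformly almost surely, with the errors still independent of the regressors. Let $P_{nj}$ be the projection onto $\{f(z_j):f\in\mathcal S_{k_n}\}$, let $P_n$ be the projection onto the sum of these spaces over $j\le d$, and let $\Pi_j$ be the projection onto $\mathcal H_j$. In Steps 1 and 2, convergence is in $L^2[0,1]$, in probability.

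*Step 1.* We show that
$$P_{nj}\xi\to\Pi_j\xi \tag{4.10}$$
for every random $\xi\in L^2[0,1]$ of the form $\xi(s)=\phi(B(s))$, where $\phi$ may depend on the path. Projections are contractions, and rational combinations of the functions $1_Q(B)$, with $Q$ dyadic, are dense among such $\xi$. So it suffices to take $\xi=1_Q(B)$ for a fixed $Q$.

Let $Q^+\supset Q$ be a fixed dyadic box that contains all $z_t$ with probability close to one, and work on that event. In the notation of Lemma B.1, put $u=L_{jk}^Q/L_{jk}^{Q^+}\in[0,1]$, with $0/0=0$, and $e=e_{nk}(Q)+e_{nk}(Q^+)$. Let $A=\{L_{jk}^{Q^+}\ge\lambda\}$, where $\lambda>0$. If $f\in\mathcal S_{k_n}$ is supported in $A$, then (B.1) gives
$$|\langle f(z_j),1_Q(z)-u(z_j)\rangle_n|\le Ce\|f\|,\qquad\|f(z_j)\|_n^2\ge(\lambda-e)\|f\|^2.$$
The proportion of $t$ with $z_{jt}\notin A$ is at most $C\lambda$. Hence, when $e<\lambda$,
$$\|P_{nj}1_Q(z)-u(z_j)\|_n\le Ce(\lambda-e)^{-1/2}+C\lambda^{1/2}.$$

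As $n\to\infty$, $1_Q(z)\to1_Q(B)$. Also $u(z_j)$ tends to the conditional expectation, on the probability space $[0,1]$, of $1_Q(B)$ given the level-$k$ cell of $B_j$. By martingale convergence, this tends to $\Pi_j1_Q(B)$ as $k\to\infty$. Letting $n\to\infty$, then $k\to\infty$, then $\lambda\to0$ proves (4.10).

*Step 2.* Write $P_n\xi=\sum_jf_j(z_j)$, normalized as in (3.1). Then $\|P_n\xi\|_n^2=\sum_j\langle f_j(z_j),P_{nj}\xi\rangle_n$, so (3.1) and the Cauchy–Schwarz inequality give
$$\|P_n\xi\|_n^2\le\kappa_n^{-1}\sum_j\|P_{nj}\xi\|_n^2.$$
Since $\Pi_j\widetilde W=0$, Theorem 3.1 and (4.10) show that $P_n\widetilde W\to0$. For $\xi\in\mathcal H_j$, (4.10) gives $P_{nj}\xi\to\xi$ and hence $P_n\xi\to\xi$. This extends to $\mathcal H$ by linearity and density. Consequently
$$n^{-1/2}\widetilde X=(\mathrm{Id}-P_n)(n^{-1/2}X)\to\widetilde W,\qquad J_n\stackrel P\longrightarrow J. \tag{4.11}$$
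By (3.1), $J_n\ge\kappa_n\mathrm{Id}$. So $J$ is almost surely positive definite.

*Step 3.* With $R_l=g_l-g_l^b$,
$$n(\widehat\theta_n-\theta_0)=J_n^{-1}\frac1n\sum_t\widetilde X_t\Big\{\epsilon_t+\sum_lR_l(V_{lt})\Big\}. \tag{4.12}$$
The terms in $R_l$ are $o_P(1)$, by the Cauchy–Schwarz inequality and $\sqrt n\,\omega_n(M)\to0$.

If deterministic vectors $a_n$ converge to $a$ in $L^2[0,1]$, then $n^{-1/2}\sum_ta_{nt}\epsilon_t\to N(0,\sigma^2\int a^2)$. This holds for a fixed step function by assumption, and in general because the variance is at most $C\|a_n\|_n^2$. Applying it conditionally on the regressors, along subsequences on which (4.11) holds almost surely, proves (3.5).

*Step 4.* Fix finitely many smooth, compactly supported functions $u_{ji}$. Consider the submodel $\theta=\theta_0+a/n$, $u_j=\sum_ic_{ji}u_{ji}$. Given the regressors, this is a Gaussian linear model in $(a,c)$. Its Gram matrix $G_n$ converges to the Gram matrix in $L^2[0,1]$ of $W$ and the $u_{ji}(B_j)$.

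Under a $N(0,\nu\,\mathrm{Id})$ prior, the posterior of $a$ is normal. Its covariance $\Sigma_n$ is the leading $q\times q$ block of $(\sigma^{-2}G_n+\nu^{-1}\mathrm{Id})^{-1}$. By Anderson's lemma, a shift cannot decrease the expectation of $\ell$ under a centred normal law [21, Lemma 8.5]. So the Bayes risk is at least $E\ell(\Sigma_n^{1/2}\mathcal N)$. The loss is bounded, and the prior mass outside $\Theta_n(M)$ tends to zero as $M\to\infty$, uniformly in $n$. Hence the left side of (3.6) is at least $\lim_nE\ell(\Sigma_n^{1/2}\mathcal N)$.

As $\nu\to\infty$, the limit of $\Sigma_n$ tends to $\sigma^2J_*^{-1}$, where $J_*\ge J$ is the Gram matrix of the residual of $W$ on the $u_{ji}(B_j)$. As the family $\{u_{ji}\}$ increases to a dense one, $J_*\to J$. This proves (3.6).

Finally, the perturbations in $\Theta_n(M)$ change $R_l$ by $O(b/n)$. Thus (4.12) has the same limit uniformly over $\Theta_n(M)$, and $\widehat\theta_n$ attains the bound. ∎

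## Appendix A. Some moment bounds

**Lemma A.1.** *Let* A2 *hold, with $\pi$ the density at lag $m$. Let $I,I'$ be intervals.*

(i) $\int_{x_j\in I}\pi\le C|I|m^{-1/2}$ *and* $\int_{x_l\in I}|\partial_j\pi|\le C|I|m^{-1}$ *for all $j,l$.*

(ii) *Let $\chi$ be bounded and supported in $I$, with $\int\chi=0$. Let $\phi(x)$ be bounded and not depend on $x_j$. Then*
$$\Big|\int\chi(x_j)\phi(x)\pi(x)\,dx\Big|\le\Big(\int|\chi|\Big)\int_{x_j\in I}|\phi\,\partial_j\pi|.$$

(iii) $\|N_j(I)\|_p\le C_p(1+|I|\sqrt n)$. *If $j\ne l$ and $|I|,|I'|\le1$, then $\|N_{jl}(I,I')\|_p\le C_p\log n$.*

**Proof.** For integrable $u$ with integrable derivative, $|u(x)|\le\int|\partial_lu|\,dx_l$ almost everywhere. Taking $u=\pi$ and $u=\partial_j\pi$ gives (i). It also gives, for $j\ne l$,
$$\int_{x_j\in I,\,x_l\in I'}\pi\le|I|\int_{x_l\in I'}|\partial_j\pi|\le C|I||I'|/m.$$

For (ii), subtract from $\pi$ its value at a fixed $x_j\in I$. The difference is at most $\int_I|\partial_j\pi|\,dx_j$.

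For (iii), let $N$ count adapted events whose conditional probabilities at lag $m$ are at most $q_m$. Ordering the time indices and conditioning successively gives $EN^p\le p!\,(1+\sum_{m\le n}q_m)^p$ for integers $p$. Take $q_m=C|I|m^{-1/2}+\rho_m$ and $q_m=Cm^{-1}+\rho_m$, respectively. ∎

The next lemma samples the martingale approximation of Gordin [8] at the visits to a bin. The resulting bound remains useful for bins with few observations.

**Lemma A.2.** *Let $\xi_t$ be adapted and vanish unless $Z_{jt}\in I$. Put $G_t=\sum_{t<s\le n}E[\xi_s\mid\mathcal F_t]$. Suppose that $\|\xi_t\|_p\le C_p$ and $\|G_t\|_p\le C_p\log n$ for all $p$ and $t$. Then, for every $\delta>0$,*
$$P\Big(\Big|\sum_t\xi_t\Big|>n^\delta N_j(I)^{1/2}\Big)\le Cn^{-2},$$
*where $C$ depends only on $\delta$ and the $C_p$.*

**Proof.** The sequence $M_t=\sum_{s\le t}\xi_s+G_t$ is a martingale with $M_n=\sum_t\xi_t$. Let $\tau_0=0$, and let $\tau_u$ be the time of the $u$th visit to $I$, or $n$ if there is no such visit. The increments of $M_{\tau_u}$, and $M_0$ itself, are bounded by $\max_t|\xi_t|+2\max_t|G_t|$. Burkholder's inequality gives $\|M_{\tau_u}\|_p\le C\sqrt u\,n^{1/p}\log n$ for $u\ge1$.

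Take $p$ large. With probability at least $1-Cn^{-2}$, we then have $|M_{\tau_u}|\le\frac12n^\delta\sqrt u$ for all $1\le u\le n+1$. Choose $u=N_j(I)+1$, for which $\tau_u=n$. If $N_j(I)=0$, the sum is zero. ∎

We use the non-commutative Burkholder–Gundy inequality of Pisier and Xu [17, Theorem 2.1]. For matrix martingale differences $D_u$ and $p\ge2$,
$$E\Big\|\sum_uD_u\Big\|_{\rm op}^p\le C_pE\Big\{\operatorname{tr}\Big(\sum_uD_uD_u^\tau\Big)^{p/2}+\operatorname{tr}\Big(\sum_uD_u^\tau D_u\Big)^{p/2}\Big\}, \tag{A.1}$$
where $C_p$ does not depend on the dimensions.

A *line* of a matrix is a row or a column. Let $s_a(G)$ be the sum of the absolute entries of $G$ along the line $a$, and put $|G|_*=\max_as_a(G)$.

**Lemma A.3.** *Let $H_1,\dots,H_n$ be bounded adapted matrices with $|E[H_{t+m}\mid\mathcal F_t]|_*\le\gamma_m$ for constants $\gamma_m$, $m\ge0$. Put $\Gamma(M)=\sum_{m\le M}\gamma_m$ and $U_a=\sum_ts_a(H_t)$. Then, for $p\ge2$,*
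$$E\Big\|\sum_tH_t\Big\|_{\rm op}\le C_p\Big(\sum_aEU_a^{p/2}\Big)^{1/p}\sum_{i\ge0:\,2^i\le2n}\Gamma(2^i)^{1/2}.$$

**Proof.** By the Cauchy–Schwarz inequality, every matrix $G$ satisfies
$$GG^\tau\le|G|_*\operatorname{diag}\{s_a(G):a\text{ a row}\}, \tag{A.2}$$
and similarly for $G^\tau G$ with columns.

We decompose dyadically in time, in the spirit of [15]. Let $t_i=2^i\lfloor t/2^i\rfloor$. Then
$$H_t=E[H_t\mid\mathcal F_0]+\sum_{i:\,2^i\le n}\big(E[H_t\mid\mathcal F_{t_i}]-E[H_t\mid\mathcal F_{t_{i+1}}]\big).$$
Fix $m=2^i$, and let $S_u$ be the sum of $H_t$ over $(2u+1)m\le t<(2u+2)m$, $t\le n$. The terms of level $i$ add up to $\sum_uD_u$, where
$$D_u=E[S_u\mid\mathcal F_{(2u+1)m}]-E[S_u\mid\mathcal F_{2um}].$$
These are martingale differences with $|D_u|_*\le2\Gamma(m)$.

The dual form of Doob's inequality states that $\|\sum_uE[\zeta_u\mid\mathcal A_u]\|_{p/2}\le C_p\|\sum_u\zeta_u\|_{p/2}$ for $\zeta_u\ge0$ and any filtration $\{\mathcal A_u\}$. With $\zeta_u=s_a(S_u)$, it gives $\|\sum_us_a(D_u)\|_{p/2}\le C_p\|U_a\|_{p/2}$. By (A.1) and (A.2),
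$$E\Big\|\sum_uD_u\Big\|_{\rm op}^p\le C_p\Gamma(m)^{p/2}\sum_aEU_a^{p/2}.$$
By (A.2) and Jensen's inequality, $E[\sum_tH_t\mid\mathcal F_0]$ obeys the same bound with $\Gamma(n)$. Summing over the levels completes the proof. ∎

## Appendix B. Proof of Lemma 4.1

The proof compares two rates. Lemma B.1 shows that oscillations on scales below $2^{-k}$ interact across coordinates by at most about $2^{-k/3}$. Lemma B.3 gives a lower bound $2^{-k/4}$ on the coarser scales. One large but fixed $k$ then yields a bound that does not depend on $n$. Lemma B.2 deals with the ends of the ranges.

For a dyadic box $Q$, define the histogram
$$L_{jk}^Q(x)=2^kn^{-1}\#\{t:z_t\in Q,\ z_{jt}\text{ lies in the cell of level }k\text{ containing }x\}.$$

**Lemma B.1.** *Let* A2 *and* A4 *hold, and let the sides of $Q$ be unions of cells of level $k\ge1$. There are functions $e_{nk}=e_{nk}(Q)$ of $(z_t)$ with $\limsup_nEe_{nk}\le C_Q2^{-k/3}$ such that, for large $n$, all square integrable $f,g\in\mathcal S_{k_n}$, all $j$ and all $l\ne j$,*
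$$\Big|\langle1_Q(z)f(z_j),g(z_j)\rangle_n-\int fg\,L_{jk}^Q\Big|\le e_{nk}\|f\|\|g\|, \tag{B.1}$$
$$\big|\langle1_Q(z)f(z_j),g(z_l)\rangle_n-\langle1_Q(z)T_kf(z_j),T_kg(z_l)\rangle_n\big|\le e_{nk}\|f\|\|g\|. \tag{B.2}$$

**Proof.** Let $k\le i\le k_n$ and $\delta=2^{-i}$, so that $n\delta\ge n^{\delta_0}$. Let $\chi$ and $\varphi$ be supported in $[0,1)$ and bounded by one, with $\int\chi=0$. Write $\chi_a(x)=\chi(2^ix-a)$, and likewise $\varphi_a$. For any $j,l$, possibly equal, define
$$H_t=(n\delta)^{-1}1_Q(z_t)\big(\chi_a(z_{jt})\varphi_{a'}(z_{lt})\big)_{a,a'},$$
where $a$ and $a'$ index the level-$i$ cells $I_a\subset Q_j$ and $I_{a'}\subset Q_l$. This matrix has at most one non-zero entry, so $|H_t|_*\le(n\delta)^{-1}$.

Let $\bar\pi$ be the density in A2, rescaled to $z_{t+m}$. By Lemma A.1(ii), its contribution to the $(a,a')$ entry of $E[H_{t+m}\mid\mathcal F_t]$ is at most
$$n^{-1}\int_{x_j\in I_a,\,x_l\in I_{a'}}|\partial_j\bar\pi|$$
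in absolute value. By Lemma A.1(i), rescaled, the sum of these bounds along any line is at most $C\delta/m$. Combining this with the trivial bound, we may take
$$\gamma_m=\frac{C\delta}{m+n\delta^2}+\frac{\rho_m}{n\delta},\qquad\Gamma(M)\le\frac C{n\delta}+C\delta\log\Big(1+\frac M{n\delta^2}\Big),$$
with $\rho_0=0$. There are $O(1/\delta)$ lines, and $\|U_a\|_p\le C_p$ by Lemma A.1(iii).

Now apply Lemma A.3. For the logarithmic part of $\Gamma$, the dyadic $M\le n\delta^2$ contribute a geometric series, and there are $O(i)$ dyadic $M$ between $n\delta^2$ and $2n$. For $p$ large enough we obtain
$$E\Big\|\sum_tH_t\Big\|_{\rm op}\le C\delta^{-1/p}\big\{(n\delta)^{-1/2}\log n+\delta^{1/2}i^{3/2}\big\}\le C\big(n^{-\delta_0/3}+2^{-i/3}\big). \tag{B.3}$$
The sum of these bounds over $k\le i\le k_n$ is at most $C2^{-k/3}+o(1)$. It remains to express (B.1) and (B.2) through a bounded number of such matrices at each level.

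For (B.2), use
$$f\otimes g-T_kf\otimes T_kg=\sum_{i=k}^{k_n-1}\big\{(T_{i+1}-T_i)f\otimes T_{i+1}g+T_if\otimes(T_{i+1}-T_i)g\big\}.$$
On each cell of level $i$, the space $\mathcal S_{i+1}$ has an orthonormal basis of constant multiples of functions $\delta^{-1/2}\varphi_a$, with $\varphi$ from a fixed finite list. The orthogonal complement of $\mathcal S_i$ in it has such a basis with integrals zero. Each term in the display is thus controlled by the norms in (B.3), with $j$ and $l$ interchanged for the second term.

For (B.1), take $l=j$ and $\varphi=1_{[0,1)}$, so that the matrices are diagonal. On a cell $I$ of level $k_n$, expand $fg$ in the Legendre polynomials of degrees $0,\dots,2r$. The coefficients are at most $C2^{k_n}\|f1_I\|\|g1_I\|$. The terms of positive degree have integral zero, and are controlled by (B.3) at level $k_n$ and the Cauchy–Schwarz inequality over $I$. The terms of degree zero add up to $\int fg\,L_{j,k_n}^Q$. Finally, $\sup|L_{j,i+1}^Q-L_{ji}^Q|$ equals the norm in (B.3) when $\chi$ is the Haar function. Summing over $i$ replaces $k_n$ by $k$. ∎

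By A1, almost sure properties of Brownian motion hold for $B$. We use the following classical facts [14, 18].

- Each coordinate attains its maximum and its minimum on $[0,1]$ at unique times in $(0,1)$. We call these the *extremal times*.
- Its local time is jointly continuous. By the Ray–Knight theorem, the total local time $L_j$ is strictly positive in the interior of the range of $B_j$.
- For Brownian motion, $\sup_xL_j(x)$ has finite moments of all orders.
- Planar Brownian motion almost surely misses any given point at positive times.
- The convex hull of a planar Brownian path on $[0,1]$ has a continuously differentiable boundary [4].

Let $L_j^Q$ be the density of the measure $A\mapsto\int_0^11_Q(B(s))1_A(B_j(s))\,ds$, and let $Q^\circ$ be the interior of $Q$.

**Lemma B.2.** *Almost surely there are a dyadic box $Q$ with $0\in Q^\circ$ and a number $\lambda>0$ such that:*

(i) *for each $s$, $B_j(s)\notin Q_j^\circ$ for at most one $j$;*

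(ii) *if $j\ne l$, $B_j(s)=0$ and $B_l(s')=B_l(s)$, then $B(s')\in Q^\circ$;*

(iii) *$L_j^Q\ge\lambda$ almost everywhere on $Q_j$, for every $j$.*

**Proof.** We may take $B$ to be a Brownian motion. Two coordinates cannot share an extremal time, because the convex hull of that pair would then have a corner.

Let $T$ be an extremal time of some $B_i$, and let $j\ne l$. We claim that almost surely
$$B_l(T)\notin\{B_l(s):0\le s\le1,\ B_j(s)=0\}. \tag{B.4}$$
First, $B_j(T)\ne0$. This is clear if $i=j$. If $i\ne j$, it holds because $B_j$ is a multiple of $B_i$ plus an independent Brownian motion. So any $s$ violating (B.4) differs from $T$. It therefore suffices to fix disjoint closed rational intervals $U$ and $U'$, to replace $T$ by the time $T_U$ of the extremum over $U$, and to restrict $s$ to $U'$.

If $U$ precedes $U'$, the point $(0,B_l(T_U))$ is known at the end of $U$, and $(B_j,B_l)$ almost surely misses it afterwards. If $U'$ precedes $U$, condition on the path up to the end of $U'$ and on the increments within $U$. Then $B_l(T_U)$ is a non-degenerate normal variable. The set $\{B_l(s):s\in U',B_j(s)=0\}$ is now fixed, and it is Lebesgue null by Fubini's theorem, since points are missed. This proves (B.4).

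Let $U_j$ be a small closed neighbourhood of the two extremal times of $B_j$, and put $U_{-j}=\bigcup_{l\ne j}U_l$. Choose the $U_j$ disjoint, and so small that the conclusion of (B.4) holds with $T$ replaced by any point of $\bigcup_iU_i$. Then $B_j(U_{-j})$ lies in a compact subset $A_j$ of the interior of the range of $B_j$. Keeping $A_j$ fixed, shrink the neighbourhoods until the local time of $B_j$ accumulated during $U_{-j}$ is everywhere at most $\frac12\min_{A_j}L_j$.

Now choose $Q_j$ with closure inside the interior of the range of $B_j$, so large that $0\in Q_j^\circ$ and that $B_j(s)\notin Q_j^\circ$ implies $s\in U_j$. Then (i) and (ii) hold. On $Q_j$, the difference $L_j-L_j^Q$ is at most the local time accumulated during $U_{-j}$, which vanishes off $A_j$. Hence $L_j^Q\ge L_j/2$ on $Q_j$, and (iii) follows. ∎

**Lemma B.3.** *Fix a dyadic box $Q$ and $\lambda>0$. Let $\mathcal E$ be the event in Lemma* B.2(iii). *Let $\mathcal E_k$ be the event that*
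$$\int_0^11_Q(B(s))\Big(\sum_jf_j(B_j(s))\Big)^2ds\ge2^{-k/4}\sum_j\|f_j\|^2$$
*for all $f_j\in\mathcal S_k$ supported in $Q_j$ with $\int f_j=0$ for $j\ge2$. Then $P(\mathcal E\setminus\mathcal E_k)\to0$ as $k\to\infty$.*

**Proof.** By absolute continuity, we may take $B$ to be a Brownian motion. Let $k$ be large and $w=2^{-\lfloor k/10\rfloor}$. A *window* of $Q_j$ is a union of two adjacent cells of length $w$ in $Q_j$. A *cube* is a product of windows. Each point of $Q$ lies in at least one and at most $2^D$ cubes. For $f=(f_1,\dots,f_D)$, put $F(x)=\sum_jf_j(x_j)$ and
$$\mathcal D(f)=\sum_j\sum_I\mathcal D_{jI}(f),\qquad\mathcal D_{jI}(f)=\min_a\int_I(f_j-a)^2,$$
where $I$ runs over the windows of $Q_j$.

The quantity $\mathcal D_{jI}$ equals the squared deviations of $f_j$ from its means within the two cells, plus $w/2$ times the squared difference of those means. There are $O(1/w)$ cells. Summing successive differences therefore gives
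$$\mathcal D(f)\ge cw^2\sum_j\|f_j\|^2\qquad\text{if }\textstyle\int f_j=0\text{ for all }j. \tag{B.5}$$
These centred tuples form a space of dimension at most $Cw^{-10}$. We identify quadratic forms on it with symmetric matrices, in a basis for which $\mathcal D$ is the identity.

For $0\le s\le1-w^2$, define the form
$$A_s(f)=w^{-2}\sum_{\mathcal C\ni B(s)}\int_s^{s+w^2}\!\!\int_s^{s+w^2}1_{\mathcal C}(B(u))1_{\mathcal C}(B(u'))\{F(B(u))-F(B(u'))\}^2\,du\,du',$$
where the sum is over cubes. Let $\bar A_s$ be its conditional expectation given the path up to time $s$.

*Upper bounds.* For arbitrary constants $a_{\mathcal C}$,
$$A_s(f)\le4\sum_{\mathcal C}\int_s^{s+w^2}1_{\mathcal C}(B(u))\{F(B(u))-a_{\mathcal C}\}^2du. \tag{B.6}$$
Let $\Lambda(U)$ be the largest local time accumulated during $U$ by any coordinate at any level. Take $a_{\mathcal C}$ to be the mean of $F$ on $\mathcal C$, and use the occupation formula for each coordinate. This gives
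$$A_s\le C\Lambda([s,s+w^2])\,\mathrm{Id},\qquad\sum_{s\in\mathcal T}A_s\le C\Lambda([0,1])\,\mathrm{Id} \tag{B.7}$$
for every grid $\mathcal T\subset[0,1-w^2]$ of spacing $w^2$. The variable $\Lambda([s,s+w^2])$ is independent of the past and has the law of $w\Lambda([0,1])$. In particular $\bar A_s\le Cw\,\mathrm{Id}$.

*Lower bound for the conditional mean.* Suppose that $B(s)\in\mathcal C$, $u-s\in[w^2/4,w^2/2]$ and $u'-s\in[3w^2/4,w^2]$. Then the conditional density of $(B(u),B(u'))$ is at least $cw^{-2D}$ on $\mathcal C\times\mathcal C$. Under the uniform law on $\mathcal C=\prod_jI_j$ the coordinates are independent, so $F$ has variance $(2w)^{-1}\sum_j\mathcal D_{jI_j}(f)$. Hence
$$\bar A_s(f)\ge cw\,1_Q(B(s))\sum_j\sum_I1_I(B_j(s))\,\mathcal D_{jI}(f).$$
On $\mathcal E$, and for $w\le\lambda$, it follows that
$$w^{-2}\int_0^{1-w^2}\bar A_s\,ds\ge cw^{-1}(2\lambda w-w^2)\,\mathrm{Id}\ge c\lambda\,\mathrm{Id}. \tag{B.8}$$

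*The deviation from the conditional mean.* The matrix $w^{-2}\int_0^{1-w^2}(A_s-\bar A_s)\,ds$ is the average, over the shifts of the grid $\mathcal T$, of the martingale sums $M=\sum_{s\in\mathcal T}(A_s-\bar A_s)$. Since $A_s$ and $\bar A_s$ are non-negative definite,
$$\sum_{s\in\mathcal T}(A_s-\bar A_s)^2\le2\max_{s\in\mathcal T}\|A_s\|_{\rm op}\sum_{s\in\mathcal T}A_s+Cw\Big(\sum_{s\in\mathcal T}A_s-M\Big).$$
By (B.7), the maximum has $L^p$ norm at most $Cw^{1-2/p}$, and $\|\sum_sA_s\|_{\rm op}$ has bounded moments. Put $x=(E\|M\|_{\rm op}^p)^{1/p}<\infty$. Inequality (A.1) and the bound on the dimension give
$$x^2\le Cw^{-20/p}\,w^{1-2/p}(1+x).$$
With $p=44$, this yields $x\le Cw^{1/4}$, uniformly in the shift.

*Conclusion.* Apart from an event of probability tending to zero, (B.8) therefore holds on $\mathcal E$ with $A_s$ in place of $\bar A_s$ and $c/2$ in place of $c$. Use (B.6) with all $a_{\mathcal C}$ equal to $-a$, and then (B.5). For every centred tuple $f$ and every constant $a$,
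$$\int_0^11_Q(B)\{a+F(B)\}^2ds\ge c\lambda w^2\sum_j\|f_j\|^2.$$
On $\mathcal E$ we also have
$$\lambda|Q_1|a^2\le2\int_0^11_Q(B)\{a+F(B)\}^2ds+C\Lambda([0,1])\sum_j\|f_j\|^2.$$
Absorbing $a$ into $f_1$ gives the inequality of the lemma with the constant $c\,w^2/(1+\Lambda([0,1]))$, where $c$ does not depend on $k$. Since $w^2\ge2^{-k/5}$, this constant exceeds $2^{-k/4}$ with probability tending to one. ∎

**Proof of Lemma 4.1.** The assertion, like the conclusion of Lemma B.1, depends only on the law of $(z_t)$ for each $n$. We may therefore assume that $z\to B$ uniformly almost surely.

There are countably many dyadic boxes. So there are a finite family of boxes and a $\lambda>0$ such that, with probability at least $1-\alpha/2$, some box of the family satisfies Lemma B.2 with this $\lambda$. It suffices to fix one box $Q$, work on the event that it does so, and prove (a)–(d) outside an event of arbitrarily small probability.

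Property (a) follows for large $n$ from Lemma B.2(i), compactness and uniform convergence. By Lemma B.2(ii), the continuous function
$$|B_j(s)|+|B_l(s')-B_l(s)|+\operatorname{dist}(B(s'),Q^c)$$
has a positive minimum on $[0,1]^2$. This gives (b) for $C$ and $n$ large.

Fix $k$ large, with $2^{-k/4}\le\lambda$. No coordinate of $B$ spends positive time at the endpoints of cells. Hence the histograms $L_{jk}^Q$, and the Gram matrices of the functions $1_Q(z)f(z_j)$ with $f\in\mathcal S_k$, converge to their counterparts for $B$. On $\mathcal E_k$ and for large $n$, we thus have $L_{jk}^Q\ge\lambda/2$ on $Q_j$, and the sample version of the inequality in Lemma B.3 holds with the constant $\frac122^{-k/4}$.

Let $f_j$ be as in (d); we may take $f_j$ to be supported in $Q_j$. The weight $L_{jk}^Q$ is constant on cells of level $k$, so $T_kf_j$ and $f_j-T_kf_j$ are orthogonal for this weight. Expand the square, apply (B.1) to $f_j$ and to $T_kf_j$, and apply (B.2) to the cross terms. We obtain
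$$\begin{aligned}
\Big\|1_Q(z)\sum_jf_j(z_j)\Big\|_n^2&\ge\Big\|1_Q(z)\sum_jT_kf_j(z_j)\Big\|_n^2+\sum_j\int(f_j-T_kf_j)^2L_{jk}^Q-(D+1)e_{nk}\sum_j\|f_j\|^2\\
&\ge\big\{\tfrac122^{-k/4}-(D+1)e_{nk}\big\}\sum_j\|f_j\|^2.
\end{aligned}$$
By Lemma B.1 and Markov's inequality,
$$\limsup_nP\big((D+1)e_{nk}>\tfrac142^{-k/4}\big)\le C_Q2^{-k/12}.$$
For $k$ large, both this probability and $P(\mathcal E\setminus\mathcal E_k)$ are as small as we wish. This proves (d).

On the same event, (B.1) and $L_{jk}^Q\ge\lambda/2$ give the lower bound in (c). For the upper bound, apply (B.1) to a fixed box that contains all $z_t$ with high probability, and note that its histogram is at most $2^k$. ∎

## Appendix C. Verification of the assumptions for model (2.3)

Let $\mathcal F_t=\sigma(\eta_s:s\le t)$ and $\Psi=\sum_i\Psi_i$.

*Condition* A1. The normalized partial sums of the linear process in (2.3) converge to a Brownian motion with covariance $\Psi\Psi^\tau$ [16]. By the continuous mapping theorem, $z$ converges to the Ornstein–Uhlenbeck process with drift matrix $\Xi$ driven by this Brownian motion. Girsanov's theorem gives the absolute continuity.

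*Condition* A2. The vector $Z_{t+m}$ is an $\mathcal F_t$-measurable vector plus $\sum_{u<m}A_u\eta_{t+m-u}$, where
$$A_u=(\mathrm{Id}+\Xi/n)^u\sum_{i\le u}(\mathrm{Id}+\Xi/n)^{-i}\Psi_i.$$
For large $n$ these matrices are uniformly bounded. There is $u_0$ such that the inner sum is close to $\Psi$ for $u_0\le u\le n$, and then $A_uA_u^\tau\ge c\,\mathrm{Id}$.

The law of $\eta_0$ dominates a positive multiple of a smooth, compactly supported density with finite Fisher information. Let independent coin tosses decide which innovations are drawn from this component. Outside an event of probability at most $Ce^{-cm}$, the selected indices $u\in[u_0,m)$ contain two disjoint sets, each of size at least $cm$. The exceptional event supplies the measure of mass $\rho_m$. Off that event, condition on the tosses and on all innovations outside the two sets.

Within one set, denote the smooth innovations by $\zeta_u$ and their scores by $S_u$. Let $\pi_1$ be the density of $\sum_uA_u\zeta_u$. With $\mathbf e_j$ the $j$th unit vector, put
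$$v_u=A_u^\tau\Big(\sum_{u'}A_{u'}A_{u'}^\tau\Big)^{-1}\mathbf e_j.$$
Then $\sum_uA_uv_u=\mathbf e_j$ and $\sum_u|v_u|^2\le C/m$. Integration by parts gives
$$\int|\partial_j\pi_1|\le E\Big|\sum_uv_u^\tau S_u\Big|\le Cm^{-1/2}.$$
The second set gives a density $\pi_2$ with the same bound, and $\partial_j\partial_l(\pi_1*\pi_2)=\partial_j\pi_1*\partial_l\pi_2$. The resulting bounds are preserved by translation and mixing. This proves A2. The argument is unchanged if any one summand $A_i\eta_{t+m-i}$ is deleted.

*Condition* A3. The moment bound follows from $\sum_i|a_i|<\infty$. Consider the term $a_i^\tau\psi(\eta_{t+m-i})$ of $\epsilon_{t+m}$.

If $i<m$, condition on $\mathcal F_t$ and $\eta_{t+m-i}$, and use A2 with that summand deleted. Up to an error $Ce^{-cm}$, the conditional mean of $\varphi(Z_{j,t+m})$ is a function of $\eta_{t+m-i}$ with Lipschitz constant $C/m$, by Lemma A.1(i). Since $\psi(\eta_0)$ is centred, this term contributes at most $C|a_i|/m$.

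If $i\ge m$, the term is $\mathcal F_t$-measurable. By Lemma A.1(i), it contributes at most $C_p|a_i|m^{-1/2}$ in $L^p$.

The total is at most $C_p(m^{-1}+m^{-1/2}\sum_{i\ge m}|a_i|)$. The second part is summable in $m$ because $\sum_ii^{1/2}|a_i|<\infty$, so it can be included in $\rho_m$. ∎
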